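\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\title{The Threshold for Isomorphic Factorisations of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph can be split into $k$ isomorphic subgraphs only if $k$ divides its number of edges. When this condition suffices for $d$-regular graphs has been studied since the 1980s. Ellingham and Wormald showed that it does if $k>d$, and Wormald showed that it does not if $2\le k<d/2$ and the number $n$ of vertices is large compared with $d$. We determine the threshold asymptotically for all large $d\le(1-\eps)n$: it is $\log\binom nd/(2\log n)$. In particular, the divisibility condition suffices for every dense graph once $k\ge(1+o(1))n/(2\log_2n)$. We also prove an asymptotic form of a conjecture of Kronenberg, Letzter, Pokrovskiy, and Yepremyan on isomorphic linear forests.
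\end{abstract}

\section{Introduction}

An \emph{isomorphic $k$-factorisation} of a graph $G$ is a partition of its edges into $k$ pairwise isomorphic subgraphs. The shape of the parts is not prescribed, and the one evident requirement is that $k$ divides $e(G)$. Harary, Robinson, and Wormald~\cite{HRW} proved in 1978 that nothing more is needed when $G$ is complete. Their paper began a long series devoted to finding other classes of graphs for which divisibility suffices. Regular graphs were taken up by Wormald~\cite{W} and by Ellingham and Wormald~\cite{EW}, whose work leaves the following question open.

\begin{problem}\label{prob}
Given $n$ and $d$, for which divisors $k$ of $dn/2$ does every $d$-regular graph on $n$ vertices have an isomorphic $k$-factorisation?
\end{problem}

Ellingham and Wormald~\cite{EW} showed that every $k\ge d+1$ works. Indeed, by Vizing's theorem and exchanges along alternating paths, any graph $G$ splits into $k$ matchings of equal size if $k>\Delta(G)$ and $k\mid e(G)$. They also settled $k=d=3$, and Ellingham~\cite{E} studied the case $k=d$ further. In the other direction, Wormald~\cite{W} proved by counting that for fixed $d$ and $2\le k<d/2$, almost no $d$-regular graph has an isomorphic $k$-factorisation.

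More recently, Kronenberg, Letzter, Pokrovskiy, and Yepremyan~\cite{KLPY} conjectured that, subject to divisibility, every large connected $d$-regular graph splits into $\ceil{(d+1)/2}$ isomorphic linear forests (disjoint unions of paths). They proved this for $d=3$, where connectivity cannot be dropped~\cite{S}. For large $d$ we know of no published result that goes below $k=d$. There is, however, an approximate one. In their proof of the ascending subgraph decomposition conjecture, Katsamaktsis, Letzter, Pokrovskiy, and Sudakov~\cite{KLPS} showed that all but $o(m^2)$ edges of a graph with $\Theta(m^2)$ edges and maximum degree $O(m)$ can be split into $\eps m$ isomorphic graphs. This suggests that $d/2$ is the wrong answer for dense graphs.

We solve Problem~\ref{prob} asymptotically. Put
\[
\kappa(n,d)=\frac{\log\binom nd}{2\log n}.
\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that the following holds whenever $d_0\le d\le(1-\eps)n$, $dn$ is even, and $k\ge2$ divides $dn/2$.
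\begin{enumerate}
\item[(i)] If $k\ge(1+\eps)\kappa(n,d)$, then every $d$-regular graph on $n$ vertices has an isomorphic $k$-factorisation.
\item[(ii)] If $k\le(1-\eps)\kappa(n,d)$, then at most an $e^{-n}$ fraction of the $d$-regular graphs on $[n]$ have one.
\end{enumerate}
\end{theorem}

For $d=n^{\alpha+o(1)}$ with $0\le\alpha<1$, the threshold is $(1-\alpha+o(1))d/2$. So Wormald's bound $d/2$ is asymptotically right only when $d=n^{o(1)}$. The threshold is about $d/4$ at $d=\sqrt n$, and has order $n/\log n$ when $d$ is linear.

Regularity is not essential for the positive part.

\begin{theorem}\label{thm:general}
Let $\eps>0$ and let $\Delta$ be sufficiently large. Let $G$ be a graph with $n$ vertices, maximum degree $\Delta$ and at least $\eps\Delta n$ edges. Let $d$ be an integer with $\min\{\Delta,\eps n\}\le d\le n/2$ such that every vertex has degree at most $d$ or at least $n-d$. If $k\mid e(G)$ and $k\ge(1+\eps)\kappa(n,d)$, then $G$ has an isomorphic $k$-factorisation.
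\end{theorem}

Theorem~\ref{thm:main}(i) follows by using $\min\{d,n-d\}$ in place of $d$. For $d=\floor{n/2}$ the degree condition is vacuous. Hence \emph{every} large graph with at least $\eps n^2$ edges has an isomorphic $k$-factorisation for every divisor $k\ge(1+\eps)n/(2\log_2n)$ of $e(G)$. The constant is optimal, by Theorem~\ref{thm:main}(ii) with $d$ a multiple of $2k$ close to $n/2$. Some lower bound on $e(G)$ is needed, as the disjoint union of $K_{1,2k-1}$ and an edge shows.

The method also gives the conjecture of~\cite{KLPY} asymptotically, with no assumption on order or connectivity. For regular graphs this is an isomorphic counterpart of Alon's asymptotic theorem on linear arboricity~\cite{A}.

\begin{theorem}\label{thm:linear}
Let $\eps>0$ and let $\Delta$ be sufficiently large. Let $G$ be a graph with $n$ vertices, maximum degree $\Delta$ and at least $\eps\Delta n$ edges. If $k\mid e(G)$ and $k\ge(1+\eps)\Delta/2$, then $G$ decomposes into $k$ isomorphic linear forests.
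\end{theorem}

\paragraph{Notation.}
Logarithms are natural unless a base is shown. We ignore isolated vertices of subgraphs. Asymptotic notation refers to the degree parameter ($d$ or $\Delta$) tending to infinity, uniformly in $n$. Implied constants may depend on the parameters declared fixed.

\paragraph{The strategy.}
We build on the central idea of~\cite{KLPS}. First split almost all edges into isomorphic graphs with small components, for which isomorphism is a matter of counting components. Then make the exact corrections with isolated edges and stars, which can be added without disturbing the other components. In~\cite{KLPS}, room for these is made by cutting each graph into several, which multiplies the number of parts by a constant. We cannot afford this, so we keep a small random set of vertices empty in each part, in such a way that any two vertices are empty together in many parts. This reduction is in Section~\ref{sec:reduction}.

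\paragraph{Choosing the components.}
Each vertex must lie in at most $(1+o(1))\kappa$ components, so the components have to be as dense as possible. For $d\le n^{1-\delta}$ we find components of bounded size in Section~\ref{sec:prelim}, using a weighted version of a theorem of Janzer, Sudakov, and Tomon~\cite{JST}. For larger $d$ we use complete bipartite graphs of growing size. In Section~\ref{sec:near} we sort the components into isomorphic parts. The two tools for this, the Pippenger--Spencer theorem and K\"onig's theorem applied after splitting vertices, are used for the same purpose in~\cite{KLPS}.

\section{Finding isomorphic factorisations}\label{sec:reduction}

We call the elements of $[k]$ \emph{colours}. Let $p\ge4$ be a fixed integer. A \emph{label} is an ordered pair $(I,J)$ of disjoint $2$-subsets of $[p]$, and $Q$ denotes the number of labels. Give each colour $c$ a label $(I_c,J_c)$, using every label $\floor{k/Q}$ or $\ceil{k/Q}$ times.

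Given a partition of the vertices into \emph{classes} $V_1,\dots,V_p$, write $V_I=\bigcup_{i\in I}V_i$. A graph \emph{avoids} the label $(I,J)$ if it has no vertex in $V_{I\cup J}$. A graph meeting at most $t$ classes avoids at least $(1-4t/p)Q$ labels. A \emph{near-factorisation} of a graph is a decomposition $(H_1,\dots,H_k,R)$ in which the $H_c$ are isomorphic and $H_c$ avoids the label of $c$.

To form a \emph{$w$-random partition}, fix a partition of the $n$ vertices into $\ceil{n/w}$ \emph{blocks} of size at most $w$, and put each block into a uniformly random class, independently.

\subsection{Absorbing the remainder}

We use the Hajnal--Szemer\'edi theorem~\cite{HS}: the vertices of a graph of maximum degree less than $r$ can be partitioned into $r$ independent sets whose sizes differ by at most one. An \emph{$(i,j)$-star} has its centre in $V_i$ and all its leaves in $V_j$, where $i=j$ is allowed. A single edge is a star once one end is designated as its centre.

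\begin{lemma}\label{lem:stars}
Fix $p\ge4$ and let $k$ be large. Let $\cS$ be a family of edge-disjoint stars of equal size, each an $(i,j)$-star for some $i,j$, with $k\mid|\cS|$. Suppose that each star meets fewer than $k/p^2$ others, and that for all $i,j\in[p]$ there are at least $(1-p^{-4})|\cS|/p^2$ $(i,j)$-stars. Then $\cS$ can be split into $k$ equally large families of vertex-disjoint stars, with the $c^{\text{th}}$ inside $V_{I_c}$. The same holds with $J_c$ in place of $I_c$.
\end{lemma}

\begin{proof}
Let $k_I=(1+o(1))k/\binom p2$ be the number of colours with $I_c=I$. We first assign exactly $k_I|\cS|/k$ stars inside $V_I$ to each pair $I$, using Hall's theorem.

Consider a set of $z\ge1$ pairs, whose union has $u$ elements. Hall's condition is trivial if these are all the pairs. Otherwise $u(p-1)-2z\ge1$. The fraction of stars available to these pairs is then at least
\[
\frac{2z+u}{p^2}-p^{-4}=\frac{2z}{p(p-1)}+\frac{u(p-1)-2z}{p^2(p-1)}-p^{-4}\ge\frac{z}{\binom p2}+p^{-3}-p^{-4},
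\]
while the fraction they require is $z/\binom p2+o(1)$. So the assignment exists. As $k_I\ge k/p^2$, the Hajnal--Szemer\'edi theorem splits the stars assigned to $I$ into $k_I$ equally large families of vertex-disjoint stars.
\end{proof}

For $k\le\Delta$ we set
\begin{equation}\label{eq:bD}
b=\ceil{8p^2\Delta/k},\qquad D=\floor{k/(8p^2b)}.
\end{equation}
If $\Delta^2=o(k^3)$, then $D=\Theta(k^2/\Delta)$ and $b=o(D)$. The next lemma shows that an evenly spread reserve $W$ absorbs any much smaller remainder with few vertices of large degree.

\begin{lemma}\label{lem:absorb}
Fix $p\ge4$, and let $k\le\Delta<n$ be large, with $\Delta^2=o(k^3)$. Let $V_1,\dots,V_p$ partition a set of $n$ vertices. Let $W$ be an oriented graph and $R$ a graph on this set, edge-disjoint and with $k\mid e(W)+e(R)$. Suppose that
\begin{enumerate}
\item[(W)] $\Delta(W)\le D$, $e(W)=\Omega(Dn)$, and $W$ has $(1+o(1))e(W)/p^2$ arcs from $V_i$ to $V_j$ for all $i,j\in[p]$;
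\item[(R)] $\Delta(R)\le\Delta$, $e(R)\le p^{-5}e(W)$, and only $o(D)$ vertices have degree more than $D$ in $R$.
\end{enumerate}
Then $W\cup R$ decomposes into isomorphic star forests $A_1,\dots,A_k$ with $A_c$ inside $V_{I_c\cup J_c}$. If $\Delta(R)\le D$, these can be taken to be matchings.
\end{lemma}

\begin{proof}
Let $L$ be the set of vertices of degree more than $D$ in $R$. We form a family $\cS$ of copies of $K_{1,b}$. For each $v\in L$ and $j\in[p]$, group the edges of $R$ from $v$ to $V_j\setminus L$ into such stars, leaving fewer than $b$. Next, for all $i,j$, add $N=\floor{e(W)/(2p^2b)}$ edge-disjoint out-stars of $W-L$ directed from $V_i$ to $V_j$. Finally, add fewer than $k$ further out-stars of $W-L$ so that $k\mid|\cS|$. These choices can be made greedily, because the quantities $|L|D$, $bn$ and $bk$ are all $o(e(W))$.

We have $|\cS|\le p^2N+k+e(R)/b\le(1+2p^{-5}+o(1))p^2N$, so $N\ge(1-p^{-4})|\cS|/p^2$. A vertex of $L$ lies in at most $\Delta/b$ stars, any other vertex lies in at most $2D$, and each star has at most one vertex in $L$. So each star meets at most $\Delta/b+2D(b+1)<k/p^2$ others. By Lemma~\ref{lem:stars} we can share $\cS$ equally among the colours, using the sets $V_{I_c}$.

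The number of remaining edges is divisible by $k$. They form a graph of maximum degree at most $\max\{2D,D+|L|+pb\}=2D$, so each meets fewer than $4D\le k/p^2$ others. They consist of $(1+o(1))e(W)/(2p^2)$ arcs from $V_i$ to $V_j$ for each $i,j$, and at most $p^{-5}e(W)$ edges of $R$, which we orient arbitrarily. So Lemma~\ref{lem:stars} splits them into equal matchings inside the sets $V_{J_c}$. Since $I_c\cap J_c=\emptyset$, we obtain the forests $A_c$.

If $\Delta(R)\le D$, take $\cS=\emptyset$ instead. The last paragraph still applies, now with $(1+o(1))e(W)/p^2$ arcs for each $i,j$.
\end{proof}

\subsection{Proof of the positive results}

A \emph{$(t,\ell,d)$-family} is a family of edge-disjoint connected graphs, called \emph{pieces}, each with between $2$ and $t$ vertices, such that every vertex lies in at most $\ell$ pieces and every two vertices lie together in at most $2d/\log d$ pieces. The \emph{type} of a piece is its isomorphism class. The family is \emph{rich} if every type that occurs does so at least $d^{3/2}$ times.

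We need four lemmas. The first two are proved in Section~\ref{sec:prelim} and the other two in Section~\ref{sec:near}. In all of them $\eps\in(0,1)$ is fixed, and $d$ is an integer.

\begin{lemma}\label{lem:pieces}
There is $t=t(\eps)$ such that the following holds for large $d$. If $d=n^{1-\beta}\le n$, then every $n$-vertex graph of maximum degree at most $d$ decomposes into a $(t,(\beta+\eps)d/2,d)$-family.
\end{lemma}

\begin{lemma}\label{lem:paths}
There is $t=t(\eps)$ such that the following holds for large $d$. Every graph with $n\ge d$ vertices, maximum degree at most $d$ and at least $\eps dn$ edges decomposes into a rich $(t,(1+\eps)d/2,d)$-family of paths.
\end{lemma}

\begin{lemma}\label{lem:sort}
Fix $t\ge2$ and $\eta>0$, and set $p=\ceil{8t/\eps}$. Let $d$ be large, let $\eps d\le k\le d$, and let $\cF$ be a rich $(t,(1-\eps)k,d)$-family. For a $1$-random partition, with probability $1-o(1)$ the union of $\cF$ has a near-factorisation in which $\Delta(R)\le\eta d$ and all components of the $H_c$ belong to $\cF$.
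\end{lemma}

\begin{lemma}\label{lem:dense}
Set $p=\ceil{100/\eps}$, $\gamma=\eps/1000$ and $w=\ceil{n^{2\gamma}}$, where $n$ is large. Let $n^{1-\gamma}\le d\le n/2$ and $(1+\eps)\kappa(n,d)\le k\le n$. Let $G$ be an $n$-vertex graph in which every degree is at most $d$ or at least $n-d$. For a $w$-random partition, with probability $1-o(1)$ the graph $G$ has a near-factorisation with $e(R)\le n^{2-\gamma}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:linear}]
We may assume that $\eps<1/3$. We may also assume that $k\le\Delta$, as otherwise matchings suffice. In each of three cases below we specify a constant $p$ and a block size $w$ so that, with $b,D$ as in~\eqref{eq:bD}, we have $\Delta^2=o(k^3)$ and $w=o(D)$.

Take a proper edge-colouring of $G$ with $\Delta+1$ colours. From its $D$ largest matchings choose a subgraph $W$ with $\ceil{De(G)/(\Delta+1)}$ edges, and orient it arbitrarily. Then $\Delta(W)\le D$ and $\eps Dn/2\le e(W)\le e(G)/2$.

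Take a $w$-random partition. At most $wn=o(e(W))$ arcs lie inside blocks, and any other arc goes from $V_i$ to $V_j$ with probability $p^{-2}$. The number that do so has variance at most $2wDe(W)=o(e(W)^2)$. Hence (W) holds with probability $1-o(1)$.

It now suffices to show that, with probability $1-o(1)$, the graph $G-W$ has a near-factorisation satisfying (R). Indeed, $k$ divides $e(W)+e(R)=e(G)-ke(H_1)$, so Lemma~\ref{lem:absorb} applies. The graphs $H_c$ and $A_c$ are vertex-disjoint, so the graphs $H_c\cup A_c$ form an isomorphic $k$-factorisation of $G$.

Let $\gamma$ be given by Lemma~\ref{lem:dense} for $\eps/2$, and set $\delta=\gamma/10$.

\medskip\noindent\emph{Theorem~\ref{thm:general} when $\Delta\ge n^{1-\delta}$.}
Take $p,w$ from Lemma~\ref{lem:dense} for $\eps/2$. We have $d\ge n^{1-\delta}$ and $\binom nd\ge2^d$, so $k\ge n^{1-2\delta}$ and $D=\Omega(n^{1-4\delta})$. Let $d'=\min\{d+D,\floor{n/2}\}$. Every degree in $G-W$ is at most $d'$ or at least $n-d'$, and
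\[
\kappa(n,d')\le\kappa(n,d)+\frac D2\le\frac k{1+\eps}+\frac k{p^2}\le\frac k{1+\eps/2}.
\]
Lemma~\ref{lem:dense} gives a near-factorisation with $e(R)\le n^{2-10\delta}=o(D^2)$, which implies (R).

\medskip\noindent\emph{Theorem~\ref{thm:general} when $\Delta=n^{1-\beta}$ with $\beta>\delta$.}
Here $d\ge\Delta$, so $k\ge(1+\eps)\kappa(n,\Delta)\ge(1+\eps)\beta\Delta/2\ge\delta\Delta/2$. Take $t$ from Lemma~\ref{lem:pieces} for $\eps\delta/2$, then $p$ from Lemma~\ref{lem:sort} for $\delta/2$, and let $w=1$. Note that $D=\Omega(\Delta)$. Lemma~\ref{lem:pieces} decomposes $G-W$ into a $(t,\ell,\Delta)$-family with
\[
\ell\le(1+\eps/2)\beta\Delta/2\le(1-\eps/4)k\le(1-\delta/2)k.
\]
Discard the types that occur fewer than $\Delta^{3/2}$ times; they account for $O(\Delta^{3/2})$ edges. Apply Lemma~\ref{lem:sort} to the rest, with a constant $\eta$ such that $\eta\Delta\le\eps p^{-5}D/2$, and add the discarded edges to $R$. Then $e(R)\le\eps p^{-5}Dn/4+O(\Delta^{3/2})\le p^{-5}e(W)$, and only $O(\sqrt\Delta)$ vertices have degree more than $D$ in $R$. So (R) holds.

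\medskip\noindent\emph{Theorem~\ref{thm:linear}.}
Take $t$ from Lemma~\ref{lem:paths} for $\eps/2$, then $p$ from Lemma~\ref{lem:sort} for $\eps/4$, and let $w=1$. Again $D=\Omega(\Delta)$. Lemma~\ref{lem:paths} decomposes $G-W$ into a rich $(t,(1-\eps/4)k,\Delta)$-family of paths. Applying Lemma~\ref{lem:sort} with $\eta\Delta\le\eps p^{-5}D/2$ gives (R), and also $\Delta(R)\le D$. So the $A_c$ can be taken to be matchings, and each $H_c\cup A_c$ is a linear forest.
\end{proof}

\subsection{Graphs without isomorphic factorisations}

Theorem~\ref{thm:main}(ii) follows from Wormald's counting argument~\cite{W}, apart from the case of bounded $k$ and linear $d$. Let $\lambda=d/(n-1)$. Liebenau and Wormald~\cite{LW}, completing work of McKay and Wormald, enumerated the $d$-regular graphs for all $1\le d\le n-2$ with $dn$ even. Their formula says that, as $n\to\infty$,
\begin{equation}\label{eq:LW}
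\mathbf P[G(n,\lambda)\text{ is $d$-regular}]=(\sqrt2e^{1/4}+o(1))\,\mathbf P[\mathrm{Bin}(n-1,\lambda)=d]^n.
\end{equation}
The binomial probability is $\Omega(d^{-1/2})$, so~\eqref{eq:LW} is at least $d^{-n}$ for large $d$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $m=dn/2$ and $E=\frac n2\log\binom nd=\kappa(n,d)\,n\log n$. Then $E\ge m\log(n/d)\ge\eps m$, and $\kappa(n,d)\to\infty$. By~\eqref{eq:LW}, the number of $d$-regular graphs is at least
\[
d^{-n}\big(\lambda^d(1-\lambda)^{n-1-d}\big)^{-n/2}\ge d^{-n}\binom{n-1}d^{n/2}=e^{(1-o(1))E}.
\]
A graph with an isomorphic $k$-factorisation is determined by one part and $k-1$ permutations of $[n]$. So the logarithm of the number of such graphs with $m$ edges is at most
\begin{equation}\label{eq:count}
\frac mk\log\frac{ekn}d+kn\log n.
\end{equation}
The first term is at most $\big(\frac{\log(ek)}{\eps k}+\frac1k\big)E$. So there is $k_0=k_0(\eps)$ such that~\eqref{eq:count} is at most $(1-\eps/2)E$ if $k\ge k_0$. If $k<k_0$ and $d\le n/30$, the first term is at most $\frac m2\log(2en/d)\le3E/4$ and the second is $o(E)$. In both cases the fraction in question is $e^{-\Omega(E)}\le e^{-n}$.

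Finally, let $k<k_0$ and $d>n/30$. A factorisation gives permutations $\sigma_1,\dots,\sigma_k$, where $\sigma_i$ maps the $i^{\text{th}}$ part to the cyclically next one. For a pair $f$ of vertices, let $Z(f)=\{\sigma_1(f),\dots,\sigma_k(f)\}\setminus\{f\}$. If $f$ is an edge, then $Z(f)$ must contain an edge.

Fix the permutations. Every pair lies in at most $k+1$ of the sets $\{f\}\cup Z(f)$, so $\Omega(n^2)$ of these sets are pairwise disjoint. In $G(n,\lambda)$ they violate the condition independently, each with probability at least $\lambda(1-\lambda)^k=\Omega(1)$. Conditioned on being $d$-regular, $G(n,\lambda)$ is uniform. Hence the fraction is at most $d^n(n!)^ke^{-\Omega(n^2)}\le e^{-n}$.
\end{proof}

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Colouring and rounding}

Besides the inequalities of Chebyshev, Chernoff and Hoeffding, we use two standard results. The first is stated in its maximum degree form (see also~\cite{K}).

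\begin{theorem}[Pippenger--Spencer~\cite{PS}]\label{thm:PS}
For all $r$ and $\mu>0$ there is $\nu>0$ such that the following holds for large $M$. A hypergraph with edges of size at most $r$, degrees at most $M$ and codegrees at most $\nu M$ decomposes into at most $(1+\mu)M$ matchings.
\end{theorem}

Repeated edges may be allowed here, as one can add a private vertex to each edge.

\begin{theorem}[Beck--Fiala~\cite{BF}]\label{thm:BF}
Consider a system of subsets of a finite set $X$ in which every element lies in at most $r$ sets. For every $\theta\in[0,1]$ there is $Y\subseteq X$ with $\big||Y\cap S|-\theta|S|\big|\le r$ for every set $S$ of the system.
\end{theorem}

Applying this with $\theta=1/s,1/(s-1),\dots$ in turn, we can partition $X$ into $s$ parts, each containing $|S|/s\pm sr$ elements of every $S$.

\subsection{Small dense subgraphs}

Janzer, Sudakov, and Tomon~\cite{JST} proved that average degree $n^{1-2/s+\zeta}$ forces a bounded subgraph of average degree at least $s$. We need a version in which the two sides of a bipartite graph carry different weights. The proof follows theirs, with a weighted form of the balanced caterpillars of Bukh and Conlon~\cite{BC}.

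\begin{lemma}\label{lem:small}
For every $\zeta\in(0,1/2)$ there is $t$ such that the following holds for large $n$. Let $x,y\ge0$ and $z=x+y\in[2,1/\zeta]$. Let $G$ be a non-empty bipartite graph with sides $A,B$, at most $n$ vertices, and minimum degree at least $n^{1-2/z+\zeta}$. Then $G$ has a connected subgraph $F$ with between $2$ and $t$ vertices such that
\[
x|V(F)\cap A|+y|V(F)\cap B|\le(1+\zeta)e(F).
\]
\end{lemma}

\begin{proof}
Give the vertices of $A$ weight $x$ and those of $B$ weight $y$. If $y\le1$, take a star with centre in $A$ and $\ceil{\zeta^{-2}}$ leaves. The case $x\le1$ is symmetric, so assume that $x,y>1$.

Let $h=\ceil{2/\zeta}$. Take a path $u_1\dots u_{2h}$ whose vertices have weights $x,y,x,y,\dots$. Let $s_i$ be the total weight of $u_1,\dots,u_i$ minus $i$, so that $0=s_0<\dots<s_{2h}=h(z-2)$. Attach $\ceil{s_i}-\ceil{s_{i-1}}$ leaves to $u_i$, and one more leaf to each of $u_1$ and $u_{2h}$. The resulting tree $T$ has $q\le h(z-2)+3$ leaves and at least $hz$ edges.

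The number of edges touching a segment $u_{i+1},\dots,u_j$ is $j-i+1+\ceil{s_j}-\ceil{s_i}$. This is at least $j-i+s_j-s_i$, the weight of the segment. Splitting into maximal segments, we see that
\begin{equation}\label{eq:balanced}
\text{the weight of any set of path vertices is at most the number of edges of $T$ touching it.}
\end{equation}

Embedding greedily, we find $\Omega(n^{(1-2/z+\zeta)hz})=\Omega(n^{h(z-2)+4})$ embeddings of $T$ in $G$ with $u_1$ in $A$. So $\Omega(n)$ of them agree on all leaves, and the number of edges in their union tends to infinity. Start from the common images of the leaves and add these copies one at a time, stopping when the union $F$ first has at least $q/\zeta^2$ edges. Then $F$ is connected and has bounded order.

When a copy is added, all of its edges that touch a new vertex are new. By~\eqref{eq:balanced}, the weight of $F$ therefore grows by at most the number of new edges. The initial weight is at most $q/\zeta\le\zeta e(F)$, and the lemma follows.
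\end{proof}

\subsection{Decomposing into small pieces}

Degrees within a piece may be very uneven. To keep any vertex from being used too often with low degree, we choose the pieces by an exponential potential, a standard device in discrepancy theory.

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Let $\zeta=\eps/100$ and $\sigma=(\beta+\eps/2)/2$, and take $t>\ceil{1/\zeta}$ as in Lemma~\ref{lem:small}. We choose pieces one by one. Call a pair of vertices \emph{saturated} if it lies in at least $d/\log d$ chosen pieces. A vertex lies in at most $d$ pieces, and hence in at most $t\log d$ saturated pairs. Except for single edges at the very end, we never choose a piece containing a saturated pair. This gives the required bound on pairs.

Let $\ell(v)$ be the number of chosen pieces containing $v$. Our first aim is to reach a state in which the uncovered edges have an orientation with
\begin{equation}\label{eq:phase}
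\ell(v)+d^+(v)\le(\sigma+2\zeta)d\quad\text{for every }v.
\end{equation}
If $\beta>1-2\zeta$, no pieces are needed, since every graph has an orientation with $d^+(v)\le(d(v)+1)/2$. So suppose that $\beta\le1-2\zeta$, and thus $d\ge n^{2\zeta}$. Let $c(v)$ be the number of covered edges at $v$, and put
\[
\xi=\frac{\log^2n}d,\qquad\omega(v)=\exp\big(\xi(\ell(v)-\sigma c(v))\big).
\]
We claim that if the uncovered graph has a subgraph $G'$ of minimum degree at least $\zeta d$, then we can add a piece without increasing $\sum_v\omega(v)$.

Pick each vertex of $G'$ independently with probability $\theta=1/(4t\log d)$, and keep it if it forms no saturated pair with another picked vertex. Each unsaturated edge is kept with probability at least $\theta^2/2$. So some set containing no saturated pair spans $\Omega(d|V(G')|/\log^2n)$ edges of $G'$. Pass to a bipartite subgraph with at least half of these edges. As $|\log\omega(v)|\le\log^2n$, each side splits into $O(\log^2n)$ sets on which $\omega$ varies by a factor of at most $1+\zeta$. Take the pair of sets with most edges between them, and repeatedly delete vertices of small degree.

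This gives a bipartite graph with sides $A,B$, no saturated pair, and minimum degree at least $d/\log^7n\ge n^{1-\beta-\zeta}$. There are numbers $\omega_A,\omega_B>0$ with $\omega_A\le\omega(v)\le(1+\zeta)\omega_A$ on $A$, and likewise on $B$. Apply Lemma~\ref{lem:small} with $x+y=2/(\beta+2\zeta)$ and $x/y=\omega_A/\omega_B$. We get a piece $F$ with
\[
\sum_{v\in V(F)}\omega(v)\le(1+\zeta)^2\,\frac{\beta+2\zeta}2\,(\omega_A+\omega_B)e(F).
\]
We have $e^u-1\le u+u^2$ for $|u|\le1$, and $\xi t^2\le\zeta$. So adding $F$ changes $\sum_v\omega(v)$ by at most
\[
\xi\sum_{v\in V(F)}\omega(v)\big(1+\zeta-\sigma d_F(v)\big)\le\xi(\omega_A+\omega_B)e(F)\Big((1+\zeta)^3\,\frac{\beta+2\zeta}2-\sigma\Big)\le0.
\]
This proves the claim. Add such pieces for as long as possible. At the end $\omega(v)\le n$, so $\ell(v)\le\sigma d+d/\log n$. The uncovered graph is $\zeta d$-degenerate, and so has an orientation with out-degrees at most $\zeta d$. This gives~\eqref{eq:phase}.

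Now, while some vertex has more than $\sqrt d$ uncovered in-edges, greedily choose $\ceil{1/\zeta}$ of them forming a star with no saturated pair, and add this star as a piece. Finally, make each remaining edge a piece. Every vertex then lies in at most $(\sigma+2\zeta)d+\zeta d+\sqrt d\le(\beta+\eps)d/2$ pieces.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Fix $j$ with $2^{-j}\le\eps/2$, and let $t=2^j+1$. First set aside $\ceil{d^{3/2}}$ paths of each length $1,\dots,2^j$, all edge-disjoint, using no vertex more than $\ceil{d^{3/4}}$ times. This can be done greedily. Indeed, deleting the used edges and the $O(d^{3/4})$ fully used vertices removes $o(dn)$ edges, and leaves a graph of average degree more than $2t$. These paths will make the family rich.

Regard the other edges as paths of length one, and join paths in rounds $i=0,\dots,j-1$. Before round $i$, every path will have length at most $2^i$, and every pair of vertices will lie in at most $c_i=\ceil{\log d}^i$ paths.

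In round $i$, form the multigraph with an edge between the ends of each path, and orient it so that in- and out-degrees differ by at most one. This gives each path a head. Call a pair \emph{saturated} if it currently lies in $c_{i+1}$ paths. For as long as possible, join two paths $P,P'$ that have the same head $v$ and have not yet been joined in this round, provided that $P-v$ and $P'-v$ are disjoint and have no saturated pair between them. This maintains both properties.

Given $P$, a path $P'$ is excluded only if $P'-v$ contains a vertex of $P-v$, or a vertex in a saturated pair with one. There are $O(1+d/c_{i+1})$ such vertices, and each lies together with $v$ in at most $c_i$ unjoined paths. So only $o(d)$ paths with head $v$ remain unjoined. The number of paths ending at $v$ therefore drops from $a$, say, to at most $a/2+o(d)$.

After $j$ rounds, at most $\eps d/2+o(d)$ paths end at $v$. Every other path through $v$ uses two edges at $v$. So $v$ lies in at most $(1+\eps)d/2$ paths, including those set aside. Every pair lies in at most $c_j+\ceil{d^{3/4}}$ paths.
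\end{proof}

\section{Constructing near-factorisations}\label{sec:near}

\subsection{Components of bounded size}

\begin{proof}[Proof of Lemma~\ref{lem:sort}]
Let $T$ be the number of connected graphs on at most $t$ vertices, up to isomorphism. Fix $\mu>0$ small in terms of $t$ and $\eta$. For each type $\tau$ that occurs, let $N_\tau\ge d^{3/2}$ be the number of pieces of that type.

\medskip\noindent\emph{Assigning labels.}
Each piece avoids at least $(1-\eps/2)Q$ labels. Let it spread a unit of weight equally among them. By symmetry, the weight that a given label receives from type $\tau$ has mean $N_\tau/Q$. Its variance is at most $tdN_\tau=o(N_\tau^2)$, because vertex-disjoint pieces contribute independently. So with probability $1-o(1)$ all these weights are $(1+o(1))N_\tau/Q$. Fix such a partition.

Consider the pieces that meet exactly a given set of classes. Split them among the labels they avoid, by the remark after Theorem~\ref{thm:BF}. The sets of the system are the pieces through a given vertex and the pieces of a given type, so $r=t+1$. Do this for each of the at most $2^p$ sets of classes. Each label then has $(1+o(1))N_\tau/Q$ pieces of type $\tau$, and the number of its pieces through any vertex is at most
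\[
\frac{(1-\eps)k}{(1-\eps/2)Q}+O(1)\le\frac kQ.
\]

\medskip\noindent\emph{Assigning colours.}
Fix a label, and let $M=\ceil{(1+2T\mu)k/Q}$. By the Hajnal--Szemer\'edi theorem, its pieces of type $\tau$ split into $td$ families, each of $\Omega(\sqrt d)$ vertex-disjoint pieces. List these families one after another, and cut the list into \emph{batches} of $M$ consecutive pieces. A batch meets $O(\sqrt d)$ families, so each vertex lies in $O(\sqrt d)$ of its pieces. This also holds for the last, incomplete batch, which we discard.

Form a hypergraph with one edge for each remaining piece of this label. The edge consists of the vertices of the piece and a new vertex representing its batch. Degrees are at most $M$ and codegrees are $o(M)$. By Theorem~\ref{thm:PS}, the hypergraph decomposes into $\floor{(1+\mu^2)M}$ matchings, some possibly empty.

Suppose that type $\tau$ has $B$ batches. Each matching has at most $B$ pieces of this type, and the shortfalls from $B$ sum to at most $\mu^2MB$. So at most $\mu M$ matchings have fewer than $(1-\mu)B$ such pieces. At least $(1-T\mu)M\ge\ceil{k/Q}$ matchings are therefore not deficient in this sense for any type. Give one of these to each colour with our label. Discard the other matchings, of which there are at most $3T\mu k/Q$.

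\medskip\noindent\emph{Equalising.}
Let $n_\tau=N_\tau/(QM)=\Omega(\sqrt d)$. After all labels are treated, each colour has between $(1-2\mu)n_\tau$ and $(1+\mu)n_\tau$ pieces of type $\tau$. Theorem~\ref{thm:BF} with $\theta=4\mu$ gives a set $Y$ of coloured pieces that contains at least $3\mu n_\tau$ pieces of each colour and type $\tau$, and at most $4\mu k+O(1)$ pieces through each vertex. Discard pieces of $Y$ until every colour has exactly $\ceil{(1-2\mu)n_\tau}$ pieces of each type $\tau$.

The pieces of a colour $c$ are vertex-disjoint and avoid its label, so their unions $H_c$ give a near-factorisation. Each vertex lies in at most $(3T+4)\mu k+O(\sqrt d)$ discarded pieces, and has degree less than $t$ in each. Hence $\Delta(R)\le\eta d$.
\end{proof}

\subsection{Dense graphs}

Throughout this subsection we use the notation and assumptions of Lemma~\ref{lem:dense}, with the blocks fixed. Write $\kappa=\kappa(n,d)$, and note that $\kappa\ge n^{1-\gamma}/(3\log n)$, so $n/w=o(\kappa)$.

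A \emph{fan} is a star whose leaves all lie in one block, not containing the centre. We call its centre the \emph{apex} and its non-empty set of leaves the \emph{core}. Fans with a common core form a complete bipartite graph.

Grouping vertices by their neighbourhoods in small blocks goes back to Lupanov and Nechiporuk. Krapivin, Przybocki, Sanhueza-Matamala, and Subercaseaux~\cite{KPSS} combined this with a tournament on the blocks, and partitioned dense regular graphs into complete bipartite graphs with each vertex in at most $(1+o(1))\kappa$ of them. The next lemma is a variant of their construction, with intervals of variable length as in Tunstall coding~\cite{T}.

\begin{lemma}\label{lem:fans}
The edges of $G$ between different blocks decompose into fans so that each vertex is the apex of at most $(1+\eps/2)\kappa$ fans, and at most $n^2/w^{20}$ distinct cores occur.
\end{lemma}

\begin{proof}
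Let $\rho=d/n$. Set $\rho_v=\rho$ if $d(v)\le d$, and $\rho_v=1-\rho$ otherwise. The \emph{$v$-cost} of a vertex is $\log(1/\rho_v)$ if it is adjacent to $v$, and $\log(1/(1-\rho_v))$ otherwise. Each cost is at most $\gamma\log n$. By the degree condition, the total $v$-cost of all vertices is at most
\[
d\log\frac1\rho+(n-d)\log\frac1{1-\rho}\le\log\binom nd+\log(n+1)=(2+o(1))\kappa\log n.
\]
Orient each pair of blocks at random. Say that $v$ \emph{handles} the blocks to which its own block points. By Hoeffding's inequality, there is an orientation in which, for every $v$, the blocks handled by $v$ have total $v$-cost at most $(1+o(1))\kappa\log n$.

Fix an order on each block. Cut each block handled by $v$ greedily into maximal intervals of $v$-cost at most $(1-\eps/5)\log n$. For each such interval $X$, take the fan with apex $v$ and core $N(v)\cap X$, if this is non-empty. These fans cover each edge between blocks exactly once. All intervals but the last in each block cost at least $(1-\eps/4)\log n$. So the number of fans with apex $v$ is at most
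\[
\frac{(1+o(1))\kappa}{1-\eps/4}+\ceil{n/w}\le(1+\eps/2)\kappa.
\]

If $X$ has $v$-cost $C$, then a random subset of $X$, taking each element independently with probability $\rho_v$, equals $N(v)\cap X$ with probability $e^{-C}\ge n^{-1+\eps/5}$. So each of the at most $2nw$ choices of $X$ and $\rho_v$ gives at most $n^{1-\eps/5}$ cores. In total there are at most $2wn^{2-\eps/5}\le n^2/w^{20}$.
\end{proof}

These complete bipartite graphs are too large for Theorem~\ref{thm:PS}. Instead of giving each of them one colour, we give it a whole set of colours and then cut it up by K\"onig's theorem.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Take the fans from Lemma~\ref{lem:fans}. For $a\in[w]$, let $N_a$ be the number of fans with core size $a$, so that $e(G)-nw\le\sum_aaN_a\le n^2$.

For the random partition, the number of these $N_a$ fans with core in $V_i$ and apex in $V_j$ has mean $N_a/p^2$. Each fan meets two blocks and each block meets at most $wn$ fans, so the variance is at most $2wn^3$. Hence with probability $1-o(1)$ all $wp^2$ of these numbers are within $n^{7/4}$ of their means. Fix such a partition.

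\medskip\noindent\emph{Bundles and palettes.}
Let $B=w^7+w^6$. A \emph{bundle} is a set of $B$ fans with the same core and with apexes in the same class. Form as many disjoint bundles as possible. By the bound on the number of cores, the number of bundles with a core of size $a$ in $V_i$ and apexes in $V_j$ is
\begin{equation}\label{eq:bundles}
\frac{N_a}{p^2B}+O(n^2/w^{20}).
\end{equation}

Split the colours of each label into $q=\ceil{\ceil{k/Q}/w}$ \emph{palettes} of size $w$ or $w-1$; this is possible as $q>w$. The total number of palettes is $K=qQ$, and $n/w^2\le k/w\le K\le k/(w-1)$. Send each bundle independently to a uniformly random palette whose label it avoids. A bundle meets at most two classes, so it goes to any given palette with probability at most $1/((1-8/p)K)$.

The expected number of bundles in a given palette that have a given vertex as an apex is at most
\[
\frac{(1+\eps/2)\kappa w}{(1-8/p)k}\le(1-\eps/10)w.
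\]
By Chernoff's bound, with probability $1-o(1)$,
\begin{equation}\label{eq:load}
\text{every vertex is an apex in at most $w$ bundles of each palette.}
\end{equation}

Let $\mu_a=N_a/(BK)$, and let $\pi_{ij}(P)$ be the probability that a bundle with core in $V_i$ and apexes in $V_j$ goes to the palette $P$. By symmetry, $\sum_{i,j}\pi_{ij}(P)=p^2/K$ for every $P$. So by~\eqref{eq:bundles}, the expected number of bundles with core size $a$ in $P$ is $\mu_a+O(n/w^{18})$.

Call a bundle \emph{lonely} if no other bundle in its palette has its core in the same block. A block contains the cores of at most $wn/B\le n/w^6$ bundles. So, given its palette, a bundle is lonely with probability at least $1-1/w$. The number of lonely bundles with core size $a$ in $P$ is a sum of independent indicators, one for each block. By Hoeffding's inequality, with probability $1-o(1)$ it is at least
\[
x_a=\max\big\{0,\floor{(1-1/w)\mu_a-n/w^{17}}\big\}
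\]
for all $a$ and $P$. Fix an outcome with this property and~\eqref{eq:load}. In each palette keep exactly $x_a$ lonely bundles with core size $a$, for every $a$. Their cores are pairwise disjoint.

\medskip\noindent\emph{Splitting a palette.}
Let $X=\sum_ax_a\le n^2/(BK)$. In a given palette, let $U$ be the union of the kept cores, so $|U|\le wX$. By~\eqref{eq:load}, at most $w|U|/w^6\le X/w^4$ kept bundles have more than $w^6$ apexes in $U$. So for each $a$ we can select
\[
y_a=\max\big\{0,x_a-\floor{X/w^4}\big\}
\]
kept bundles with core size $a$, and in each of them $w^7$ fans with apexes outside $U$.

Split the selected fans of each bundle into $w^6$ groups of size $w$. Form the bipartite graph joining each group to its apexes. Groups have degree exactly $w$, and apexes have degree at most $w$. By K\"onig's theorem this graph decomposes into $w$ matchings, and each of them covers all the groups. Each matching thus corresponds to a subgraph of $G$ that is a vertex-disjoint union of $y_a$ copies of $K_{a,w^6}$, over all $a\in[w]$. Give one of these subgraphs to each colour $c$ of the palette as $H_c$. The numbers $y_a$ do not depend on the palette, so we have a near-factorisation.

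\medskip\noindent\emph{The remainder.}
We have $kw^6\ge(1-2/w)BK$ and $BK\le2w^7n$, and
\[
y_a\ge(1-1/w)\mu_a-\frac{2n}{w^{17}}-\frac{n^2}{w^4BK}.
\]
So the number of covered edges is
\[
kw^6\sum_aay_a\ge(1-3/w)\sum_aaN_a-O(n^2/w^2)\ge e(G)-O(n^2/w).
\]
Hence $e(R)=O(n^2/w)\le n^{2-\gamma}$.
\end{proof}

\section{Conclusion}

We have shown that, for regular graphs of large degree at most $(1-\eps)n$, divisibility and counting are asymptotically the only obstacles to an isomorphic factorisation. Our proof needs a spare $\eps$ fraction of the colours at each vertex. It therefore does not locate the threshold exactly, and it does not prove the exact conjecture of~\cite{KLPY}.

Very dense graphs are also not fully understood. For them the crude count~\eqref{eq:count} loses its force, because there may be more choices for one part than for the whole graph. At the extreme, the complete graph has isomorphic factorisations for all admissible $k$~\cite{HRW}.

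\begin{problem}
How large can $r=r(n)$ be if every $(n-r)$-regular graph $G$ on $n$ vertices has an isomorphic $k$-factorisation for every divisor $k$ of $e(G)$?
\end{problem}

Finally, Theorem~\ref{thm:main}(ii), like Wormald's original argument, gives no examples. It would be interesting to construct an explicit dense regular graph with no isomorphic $k$-factorisation for some divisor $k$ of its number of edges that has order $n/\log n$.

\end{document}
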